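\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Exact Hall crystal ground states at $\nu=1/3$ and other fillings:
parent interaction, degeneracy and long range order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hall crystal at filling 1/3 with half an electron per unit cell, proposed
by Cabo and Claro as a mean field state, is shown to be an exact many-body
ground state. The Hamiltonian is an explicit, positive, translation invariant
two-body interaction in the lowest Landau level, with Gaussian decay. On every
commensurate torus holding at least four electrons, the translates of the
crystal span the whole ground space, whose dimension equals the number of flux
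quanta. Every ground state of a large sample has Bragg peaks. The construction
covers all lattice shapes and all rational fillings except 1/2, and the ground
space is completely determined for $\nu\le1/3$ and $\nu\ge2/3$. Above filling
3/4 the interaction can be taken to be an ordinary smooth pair potential.
Adding Haldane pseudopotentials yields exactly solved fractional Hall crystals.
The interactions are anisotropic, and nothing is claimed for the Coulomb
interaction.
\medskip

\noindent PACS numbers: 73.43.Cd, 73.43.-f, 73.20.Qt
\end{abstract}

\maketitle

\section{Introduction}

Much of the confidence placed in the Laughlin liquid\cite{laughlin} comes from
its being the exact ground state of a short range pair interaction that
excludes every competitor.\cite{haldane,trugman} The Hall crystal (HC), which
combines broken translation symmetry with a quantized Hall conductance, has had
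no such support. It arose in Hartree-Fock (HF) theory.\cite{claro,tah} Cabo and
Claro\cite{cc} gave it an analytic form at $\nu=1/3$: the determinant of all
lowest Landau level (LLL) orbitals that vanish on a triangular lattice with 3/2
flux quanta per cell. They estimated its Coulomb correlation energy to second
order, and left open its relevance as a ground state. The form was later
extended to $\nu=1/(2m+1)$ by using zeros of order $m$.\cite{ccpm}

Recent studies of Hall crystals use composite boson mean field
theory,\cite{maymann} or HF theory together with the diagonalization of small
clusters.\cite{twoorb} The closest exact result we know concerns an ideal model
of rhombohedral graphene at zero field, where integer and fractional Hall
crystals are zero modes of a contact interaction (see Ref.~\onlinecite{dv} and
the work reviewed there). In that model they are degenerate with many other
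zero modes, liquids among them, so the interaction does not force
crystallization. We know of no translation invariant continuum pair interaction
whose ground states have been proved to be Hall crystals and nothing else.

In this work we construct such an interaction for the state of
Ref.~\onlinecite{cc}. It is the Haldane pseudopotential $V_1$ dressed by a
lattice sum. The HC is an exact ground state, so its occupied sub-band is
exactly flat and its correlation energy is zero. We find all the ground states
at every commensurate sample size with four or more electrons, and prove long
range order. The method extends to other fillings and to crystals with
fractional Hall conductance. The classification adapts to fermions the kernel
bundle technique used in algebraic geometry for the equations of curves and
scrolls.\cite{lazarsfeld,butler}

In Sec.~II the interaction is defined and the HC is shown to be a ground state.
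Section III deals with the full ground space and its correlations, and Sec.~IV
is a summary. Appendix A collects properties of theta functions. Appendices B,
C and D prove the classification for two electrons, for many electrons, and for
the fractional crystals.

\section{Parent interaction of the Hall crystal}

\subsection{Crystal states and magnetic translations}

We take spin polarized electrons and set the magnetic length to one. An LLL
orbital is $f(z)e^{-|z|^2/4}$ with $f$ entire. More generally, an entire $f$
has \emph{weight} $b$ if $|f(z)|e^{-b|z|^2/4}$ is bounded. The corresponding
magnetic translations are
\begin{equation}
(T^b_af)(z)=e^{b\bar az/2-b|a|^2/4}f(z-a).
\end{equation}
With $a\wedge c={\rm Im}\,\bar ac$, they obey
\begin{equation}
T^b_aT^b_c=e^{ib\,a\wedge c/2}\,T^b_{a+c},\qquad
T^{b+b'}_a(fg)=(T^b_af)(T^{b'}_ag). \label{rules}
\end{equation}

Let $\Lambda$ be a lattice of any shape with a rational number $\phi$ of flux
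quanta per cell. Its cell has area $2\pi\phi$, and we put $\beta=1/\phi$. The
modified Weierstrass function\cite{sigma} $\sigma$ is odd and entire, has
simple zeros exactly on $\Lambda$, and satisfies
\begin{equation}
T^\beta_R\sigma=s_R\,\sigma\qquad(R\in\Lambda), \label{sig}
\end{equation}
where $s_R=1$ on $2\Lambda$ and $s_R=-1$ otherwise. For even $k$, a
\emph{theta function of level $k$} is an entire function fixed by all the
$T^{k\beta}_R$, $R\in\Lambda$.

The sample is a torus $X=\mathbb{C}/\Omega$. It is commensurate, meaning that
$\Omega\subset\Lambda$. It contains $n_c$ cells and an integer number
$N_\phi=\phi n_c$ of flux quanta. Its LLL $\HH$ has dimension $N_\phi$ and
consists of the entire functions with $T^1_\omega f=\chi(\omega)f$ for
$\omega\in\Omega$. Any consistent choice of boundary phases $\chi$ is allowed.

Given $m<\phi$ points $D=(w_1,\dots,w_m)$, not necessarily distinct, define
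\begin{equation}
\sigma_D=\prod_{j=1}^mT^\beta_{w_j}\sigma,\qquad
\HH_D=\{f\in\HH:\ f/\sigma_D\ \text{is entire}\}.
\end{equation}
The quotients $f/\sigma_D$ form the LLL of the same torus with
$n=N_\phi-mn_c$ flux quanta. The HC is the Slater determinant $\Psi_D$ that
fills $\HH_D$. Its filling factor and its number of electrons per cell are
\begin{equation}
\nu=n/N_\phi=1-m\beta,\qquad \gamma=\phi-m .
\end{equation}
For $m=1$ we write $\HH_w$ and $\Psi_w$. The state of Ref.~\onlinecite{cc} is
$\Psi_0$ for the triangular lattice with $\phi=3/2$. The half electron states
of Ref.~\onlinecite{ccpm} have $\phi=m+1/2$ and coincident $w_j$.

\subsection{Lattice dressed pseudopotentials}

Write $z_1=Z+x$ and $z_2=Z-x$. A \emph{slice} of an $N$-electron state is the
function
\begin{equation}
\Psi_Z(x)=\Psi(Z+x,Z-x,z_3,\dots,z_N),
\end{equation}
which has weight 2. A translation invariant pair interaction is an operator $W$
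acting on the variable $x$, with inner product
$\langle f|f'\rangle=\pi^{-1}\int_{\mathbb C}\bar ff'e^{-|x|^2}d^2x$. Its usual
periodization on the torus is, up to a positive factor,
\begin{equation}
\langle\Psi|H|\Psi\rangle=\binom N2\int_Xd^2Z\,e^{-|Z|^2}
\int_{X^{N-2}}\prod_{i\ge3}d^2z_i\,e^{-|z_i|^2/2}\;
\langle\Psi_Z|W|\Psi_Z\rangle . \label{H}
\end{equation}

Suppose that there is less than one electron per cell, $0<\gamma<1$. Then
\begin{equation}
\kappa=2(\beta-\nu)=2\beta(1-\gamma)>0,\qquad 2+\kappa=(2m+2)\beta .
\end{equation}
Let $g_\xi=T^\kappa_\xi1$ be the coherent state of weight $\kappa$ centered at
$\xi$. For $f$ of weight 2 the series
\begin{equation}
\Theta_\xi[f]=\sum_{R\in\Lambda}T^{2+\kappa}_R(fg_\xi) \label{Theta}
\end{equation}
converges like a Gaussian sum, to a theta function of level $2m+2$. We define
pair states $\eta_{\xi j}$ by the derivatives of this function at the origin,
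and the interaction by
\begin{equation}
\langle\eta_{\xi j}|f\rangle=\Theta_\xi[f]^{(j)}(0),\qquad
W=\sum_{j=1,3,\dots,2m-1}\int d^2\xi\;e^{-\epsilon|\xi|^2}
|\eta_{\xi j}\rangle\langle\eta_{\xi j}| , \label{W}
\end{equation}
with any $\epsilon>0$. From now on $H$ denotes (\ref{H}) with this $W$.

By (\ref{rules}), $\eta_{\xi j}$ is a sum of the displaced orbitals
$|R,l\rangle=T^2_Rx^l$ with $l\le j$. The coefficients are, up to phases,
polynomials in $\xi-R$ times $e^{-\kappa|\xi-R|^2/4}$. The kernel of $W$
therefore decays as a Gaussian in the separation of the electrons, and it does
not depend on the sample. For $m=1$ there is a single family,
\begin{equation}
|\eta_{\xi1}\rangle=\sum_{R\in\Lambda}
e^{-\kappa|\xi-R|^2/4+i\kappa R\wedge\xi/2}
\Big(|R,1\rangle+\frac\kappa2(\xi-R)\,|R,0\rangle\Big), \label{eta}
\end{equation}
with $\kappa=2/3$ at $\nu=1/3$.

The term $R=\xi=0$ of $\langle\eta_{\xi j}|f\rangle$ is $f^{(j)}(0)$. Keeping
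only that term would give the pseudopotentials $V_1,V_3,\dots,V_{2m-1}$ of the
Laughlin state at $1/(2m+1)$. The other terms make $W$ an anisotropic
generalized pseudopotential.\cite{yang} The lattice enters only through the
relative coordinate, so no position in the sample is preferred.

\subsection{Functions with a lattice of zeros are exact ground states}

\noindent\textbf{Result 1.} \emph{If $0<\gamma<1$, then $H\ge0$ annihilates
$\ext^N\HH_D$ for every $D$ and $N$. In particular, $\Psi_D$ is an exact ground
state.}
\medskip

The reason is that every theta function of level two is even (Appendix A).
Take two orbitals $\sigma_Dh_1$ and $\sigma_Dh_2$ of $\HH_D$. The slice of
their product is $\vartheta h$, where
\begin{equation}
\vartheta(x)=\sigma_D(Z+x)\sigma_D(Z-x),\qquad h(x)=h_1(Z+x)h_2(Z-x).
\end{equation}
Up to a factor independent of $x$, $\vartheta$ is the product of the $m$
functions $\sigma(x+y_j)\sigma(x-y_j)$ with $y_j=Z-w_j$. Each of them has level
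two, so $\vartheta$ is an even theta function of level $2m$. The function $h$
has weight $2\nu$, and $2\nu+\kappa=2\beta$. Hence
\begin{equation}
\Theta_\xi[\vartheta h]=\vartheta\sum_{R\in\Lambda}T^{2\beta}_R(hg_\xi).
\end{equation}
The last sum is a theta function of level two. The product is thus even, and
its odd derivatives vanish at the origin. Every slice of a state in
$\ext^N\HH_D$ is a finite sum of functions $\vartheta h$, which proves
Result~1.

The case $m=1$ covers all rational fillings below 1/2. The case $\gamma=1/2$
covers the whole series $\nu=1/(2m+1)$.

The mean field statements follow at once. The interaction annihilates every
pair of occupied orbitals, so the Fock operator annihilates $\HH_D$. The HF
equations therefore hold, with an exactly flat occupied band. Since
$H\Psi_D=0$, there is no correlation correction at any order.

We do not use the HF statement made for the Coulomb interaction in
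Ref.~\onlinecite{cc}. Its proof, in Appendix C of that work, relies only on the
symmetry of the Fock coefficients, and symmetry is not sufficient. The sum of
$T^1_d$ over the six shortest $d\in\frac23\Lambda$ has the full symmetry of the
crystal. Yet it sends $f\in\HH_0$ to a function whose value at the origin is
proportional to $\sum_df(d)$, and this need not vanish.

\subsection{Fillings above one half}

Let now $m=1$ and $\phi>2$, so that $\nu>1/2$. The holes of $\Psi_w$ fill
$\HH_w^\perp$, which is spanned by the coherent states centered on
$w+\Lambda$. They form the Wigner crystal of Maki and Zotos\cite{maki} at
filling $\beta$. The function $\sigma_2(x)=\sigma(2x)$ has level four. Put
\begin{equation}
\kappa'=2-4\beta>0,\qquad \eta'_\xi=\sigma_2\,T^{\kappa'}_\xi1,\qquad
W'=\int d^2\xi\,e^{-\epsilon|\xi|^2}|\eta'_\xi\rangle\langle\eta'_\xi| ,
\label{Wp}
\end{equation}
and let $H'$ be (\ref{H}) with $W'$ in place of $W$.
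\medskip

\noindent\textbf{Result 2.} \emph{For $\phi>2$ the Wigner crystal at filling
$\beta$ and the HC at filling $1-\beta$ are exact ground states of $H'$. If
$\phi>4$ and $1<t<\phi/4$, then for a suitable $\epsilon$ the operator $W'$ is
a positive multiple of the LLL projection of the pair potential}
\begin{equation}
U(\mathbf r)=e^{-(t-1)\mathbf r^2/4}\sum_{\mathbf Q}s_{\mathbf Q}\,
e^{-(\phi/4-t)\mathbf Q^2}\cos(t\,\mathbf Q\cdot\mathbf r). \label{U}
\end{equation}
\emph{Here $\mathbf Q$ runs over the reciprocal lattice $\Lambda^*$, with
$s_{\mathbf Q}=1$ on $2\Lambda^*$ and $s_{\mathbf Q}=-1$ otherwise.}
\medskip

The product of coherent states at $w+R_1$ and $w+R_2$ has as its slice a
coherent state at $x=(R_1-R_2)/2$. Every $\eta'_\xi$ vanishes at that point and
is therefore orthogonal to the slice. Thus $H'\ge0$ annihilates
$\ext^N\HH_w^\perp$. Particle-hole conjugation changes $H'$ by a constant and a
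one-body term. This term commutes with the magnetic translations of the torus,
which act irreducibly on $\HH$, so it is proportional to the particle number.
Conjugation therefore maps ground states with $n_c$ particles to ground states
with $N_\phi-n_c$ particles. Formula (\ref{U}) is verified in Appendix A.

\section{Ground space and correlations}

\subsection{The crystals are the only ground states}

\noindent\textbf{Result 3.} \emph{Let $m=1$, $\nu\le1/3$ and $N\ge4$. On every
commensurate torus the $N$-electron zero modes of $H$ are}
\begin{equation}
\ker H=\mathop{\rm span}_w\ \ext^N\HH_w,\qquad
\dim\ker H=N_\phi\binom{n-1}{N-1}. \label{class}
\end{equation}
\emph{The same holds for $H'$ when $\beta\le1/3$, with $\HH_w^\perp$ and $n_c$
in place of $\HH_w$ and $n$.}
\medskip

The proof is given in Appendices B and C. There are no zero modes for $N>n$. At
$N=n$ the ground space is spanned by the crystals $\Psi_w$ and has dimension
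$N_\phi$, which equals $3N$ at $\nu=1/3$. By particle-hole conjugation, the
ground space of $H'$ at $\nu\ge2/3$ has the same description when $n_c\ge4$.

For $\nu\le1/3$ and $n\ge4$ the empty HF levels lie strictly above the flat
occupied band. Indeed, the HF energy of an empty orbital is the expectation
value of $H$ in the determinant with that orbital added, and this determinant
is not a zero mode.

\subsection{Correlations: Bragg peaks in every large sample}

A superposition of the $\Psi_w$ need not show the crystal in its density, so we
examine the structure factor. For $d\in\beta\Lambda$ let
$\rho_d=\sum_iT^{1}_{d}(i)$, where $i$ labels the electron acted upon. This is
the guiding center density at the reciprocal lattice vector obtained by
rotating $d$ through a right angle. Put
$S_d=\langle\rho_d\rho_d^\dagger\rangle/N$, so that $0\le S_d\le S_0=N$.
\medskip

\noindent\textbf{Result 4.} \emph{There are a constant $B$ and a finite set
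$\mathcal Q\subset\beta\Lambda\setminus\{0\}$, independent of the sample, such
that every zero mode of $H$ or $H'$ with $N\ge4B$ satisfies}
\begin{equation}
\max_{d\in\mathcal Q}S_d\ \ge\ \frac N{2B}. \label{bragg}
\end{equation}
\emph{This holds in the whole range of Results 1 and 2.}
\medskip

Let $f$ be a slice of a zero mode of $H$, and take $\eta=\eta_{01}$. This
vector is not zero, because
$\langle\eta|\sigma^2/x\rangle=\sigma'(0)^2$. By Appendix A, $\Theta_\xi[f]$ is
even for every $\xi$. For $a\in\Lambda/2$, Eq.~(\ref{rules}) gives
\[
\Theta_0[T^2_{-a}f]=T^{2+\kappa}_{-a}\Theta_a[f],
\]
and a half period translation preserves evenness (Appendix A). Thus
\begin{equation}
\langle T^2_a\eta|f\rangle=0\qquad\text{for all }a\in\Lambda/2. \label{orth}
\end{equation}
For $H'$ the same holds with $\eta=\eta'_0$, since $T^2_a\eta'_0=\pm\eta'_a$.

Poisson summation now gives Janssen's representation,\cite{janssen}
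\begin{equation}
\sum_{a\in\Lambda/2}|T^2_a\eta\rangle\langle T^2_a\eta|
=c\sum_{d\in\beta\Lambda}b_d\,T^2_d,\qquad
b_d=\frac{\langle T^2_d\eta|\eta\rangle}{\langle\eta|\eta\rangle},\quad c>0 .
\end{equation}
The lattice $\beta\Lambda$ appears because it labels the translations that
commute with those of $\Lambda/2$. We have $b_0=1$, and $b_d$ has Gaussian
decay, so $B=\sum_d|b_d|$ is finite. The kernels of both sides have Gaussian
decay off the diagonal. The identity therefore applies to all functions of
weight 2.

By (\ref{orth}) the left side annihilates every slice. On slices, $T^2_d$ acts
as $T^1_d(1)T^1_{-d}(2)$. Summing over ordered pairs of electrons gives the
exact sum rule
\begin{equation}
\sum_{d\in\beta\Lambda}b_d\,(S_d-1)=0 .
\end{equation}
It implies $\sum_{d\ne0}|b_d|S_d\ge N-B\ge3N/4$. Choose $\mathcal Q$ so that
the $|b_d|$ of the remaining nonzero vectors add up to at most 1/4. Then
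$\sum_{d\in\mathcal Q}|b_d|S_d\ge N/2$, and (\ref{bragg}) follows.

\subsection{Fractional crystals and Hall conductance}

For odd $q\ge3$ let $H_q$ be the Haldane interaction with
$V_1,V_3,\dots,V_{q-2}>0$. Its zero modes are the states that vanish to order
at least $q$ when two electrons meet. Keep $m=1$, and let $\KK_w$ be the space
of such states in $\ext^N\HH_w$. Its elements are
\begin{equation}
\prod_{i=1}^N(T^\beta_w\sigma)(z_i)\;\Phi(z_1,\dots,z_N), \label{frac}
\end{equation}
where $\Phi$ is a zero mode of $H_q$ with $n$ flux quanta. For $n=qN$ the
possible $\Phi$ form the $q$-dimensional space of Laughlin states on the
torus.\cite{hr} Then (\ref{frac}) is a lattice of Laughlin quasiholes, with
filling factor $\nu/q$, where $\nu$ still stands for $1-\beta$.
\medskip

\noindent\textbf{Result 5.} \emph{Let $m=1$, $\nu\le1/3$ and $N\ge4$. Then
$\ker(H+H_q)$ is the span of the $\KK_w$. For $n=qN$ the ground space is
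spanned by the fractional crystals} (\ref{frac}) \emph{and has dimension
$N_\phi$.}
\medskip

The proof is in Appendix D. These states are zero modes of $H$, so Result 4
applies to them.

To define a Hall conductance the crystal must be pinned. For $m=1$ we add the
potential $u\sum_{R\in\Lambda}\delta^{2}(z-w-R)$ with $u>0$ arbitrarily small.
As is familiar from the theory of point scatterers,\cite{scatter} its kernel is
$\HH_w$. For every choice of boundary phases it therefore selects $\Psi_w$, or
the $q$ states (\ref{frac}), as the ground space. The factor
$\prod_iT^\beta_w\sigma(z_i)$ does not depend on the boundary phases. Dividing
by it identifies the bundle of ground states over these phases with that of a
filled Landau level, or of the Laughlin states. Isomorphic bundles have equal
Chern numbers, so the topological Hall conductance\cite{ntw} is $e^2/h$ for
$\Psi_w$ and $e^2/qh$ for (\ref{frac}). In particular, the pinned crystal at
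filling 1/3 has conductance $e^2/h$, not $e^2/3h$.

\section{Summary}

The HC with half an electron per cell at $\nu=1/3$ is an exact ground state of
the translation invariant pair interaction (\ref{W}), (\ref{eta}). Its
translates span the ground space, and all ground states have crystalline order.
The same holds for the crystals with one zero per cell at every rational
$\nu\le1/3$ and $\nu\ge2/3$, for any lattice shape, and for a family of
fractional crystals. For $\nu>3/4$ the potential (\ref{U}) is enough. The same
potential gives an exact Wigner crystal at the conjugate filling.

For $1/3<\nu<2/3$ with $\nu\ne1/2$, and for the half electron states with
$m\ge2$, we have proved exactness and long range order, but we have not found
all the ground states. Half filling is not covered, and no bound on excitation
energies uniform in the sample size is claimed. The interactions are adapted to
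the chosen lattice and are not rotation invariant. Our results show that the HC
is the true ground state of an interacting electron gas. They do not decide its
role for the Coulomb interaction.

\section{Appendix A}

\subsection{Parity of theta functions}

A nonzero theta function of level $k$ has $k$ zeros per cell. If $\theta$ has
level two, then $\theta/\sigma^2$ is elliptic with at most a double pole on
$\Lambda$. It is thus a combination of $1$ and the Weierstrass function $\wp$,
and $\theta$ is even.

The function $\sigma(x+y)\sigma(x-y)$ is proportional to
$(T^\beta_y\sigma)(T^\beta_{-y}\sigma)$. Under $T^\beta_R$ the two factors are
multiplied by $s_Re^{\pm i\beta R\wedge y}$, so the product has level two.

For $\theta$ of even level, the relation $T_R\theta=\theta$ evaluated at
$x=R/2$ reads $\theta(R/2)=\theta(-R/2)$. An odd $\theta$ therefore vanishes at
the three nonzero half periods. Suppose that $\theta$ has level $2m+2$ and that
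its derivatives of orders $1,3,\dots,2m-1$ vanish at the origin. Its odd part
then has at least $(2m+1)+3$ zeros per cell, and is identically zero. Hence
$\theta$ is even.

Finally, let $\theta$ be even and of even level, and let $2a\in\Lambda$. Then
$(T_a\theta)(-x)=(T_{-a}\theta)(x)$, and
$T_{-a}\theta=T_aT_{-2a}\theta=T_a\theta$. So $T_a\theta$ is even.

\subsection{The pair potential}

The kernel of an LLL operator is analytic in one variable and antianalytic in
the other. The operator is therefore determined by its expectation values in
the normalized coherent states $|x\rangle=T^2_x1$. From (\ref{Wp}),
\begin{equation}
\langle x|W'|x\rangle=p(2x)\int d^2\xi\,e^{-\epsilon|\xi|^2-\kappa'|x-\xi|^2/2}
\ \propto\ p(2x)\,e^{-\delta|x|^2},\qquad
\delta=\frac{\epsilon\kappa'}{2\epsilon+\kappa'}, \label{symb}
\end{equation}
where $p(z)=|\sigma(z)|^2e^{-\beta|z|^2/2}$ is periodic. In the LLL of the
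field $\beta$, a plane wave with $\mathbf Q\in\Lambda^*$ projects to
$e^{-\phi\mathbf Q^2/4}T^\beta_R$, where $R\in\Lambda$ is $\phi\mathbf Q$
rotated through a right angle. By (\ref{sig}), the Fourier coefficients of $p$
are then a positive multiple of $s_{\mathbf Q}e^{-\phi\mathbf Q^2/4}$.

The separation of the electrons is twice the relative coordinate, so the
expectation value of $U$ is
$\pi^{-1}\int U(2\mathbf y)e^{-(\mathbf y-\mathbf x)^2}d^2y$. We evaluate it
term by term with
\[
\frac1\pi\int d^2y\;
e^{-(t-1)\mathbf y^2+2it\mathbf Q\cdot\mathbf y-(\mathbf y-\mathbf x)^2}
=\frac1t\,e^{-(1-1/t)\mathbf x^2+2i\mathbf Q\cdot\mathbf x-t\mathbf Q^2}.
\]
The result is a positive multiple of (\ref{symb}) with $\delta=1-1/t$. Since
$0<\delta<1-4\beta<\kappa'/2$, this value is attained for some $\epsilon>0$.

\section{Appendix B}

Here and in the remaining appendices $m=1$. We regard the spaces $\HH_w$ as a
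holomorphic vector bundle over the elliptic curve $C=\mathbb C/\Lambda$ of
positions of the crystal.

\subsection{Facts about vector bundles}

The slope of a bundle is its degree divided by its rank. A bundle is semistable
if no sub-bundle has larger slope. We write $H^0(G)$ for the space of sections
of $G$, and $\OO$ for the trivial line bundle. The following standard facts
hold on a complex elliptic curve.\cite{atiyah,hl}

(i) Duals and tensor products of semistable bundles are semistable, and slopes
add in tensor products. The semistable bundles of a given slope, together with
the zero bundle, are closed under direct summands, extensions, and kernels,
images and cokernels of maps between them.

(ii) $H^1(G)$ is dual to $H^0(G^*)$, and $\dim H^0(G)-\dim H^1(G)=\deg G$. A
semistable bundle has $H^0=0$ if its slope is negative, and $H^1=0$ if its
slope is positive.

(iii) A nonzero map between two semistable bundles of rank 2 and degree 3 is an
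isomorphism.

Let $\pi:X\to C$ be the covering map and $p:X\times C\to C$ the projection. We
need two sources of semistable bundles.

(iv) For a line bundle $L$ on $X$, the bundle $\pi_*L$ is semistable, of rank
$n_c$ and degree $\deg L$. Indeed, its pull-back to $X$ is the direct sum of
$n_c$ translates of $L$.

(v) If a line bundle $\mathcal L$ on $X\times C$ has positive degree on the
fibers of $p$, then $G=p_*\mathcal L$ is semistable. This is a case of Mukai's
theory,\cite{mukai} and we recall the argument. A translation by $(b,a)$
multiplies $\mathcal L$ by a degree zero line bundle from each factor. The
fiber degree is not zero, so for each $a$ we can choose $b$ to make the one
from $X$ trivial. The translate of $G$ by $a$ is then isomorphic to
$G\otimes\alpha_a$ for a line bundle $\alpha_a$. The same holds, with the same
$\alpha_a$, for the maximal sub-bundle $G_1$ of largest slope, because $G_1$ is
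unique. Identify degree zero line bundles with points of $C$ and take
determinants. This gives $(\deg G)\,a=({\rm rk}\,G)\,\alpha_a$, and likewise
for $G_1$. Hence
$(\deg G\ {\rm rk}\,G_1-\deg G_1\,{\rm rk}\,G)\,a=0$ for all $a\in C$, and the
two slopes are equal.

\subsection{The bundle of occupied orbitals}

Let $L$ be the line bundle on $X$ whose sections form $\HH$, and let
$\Gamma\subset X\times C$ be the graph of $\pi$. The bundle
$F=p_*L(-\Gamma)$ has fiber $\HH_w$ at $w$. Since $n>0$, evaluation on
$w+\Lambda$ is onto, and we have an exact sequence
\begin{equation}
0\to F\to\HH\otimes\OO\to J\to0,\qquad J=\pi_*L. \label{seq1}
\end{equation}
With $V=\HH^*$, $E=F^*$ and $M=J^*$, its dual is
\begin{equation}
0\to M\to V\otimes\OO\to E\to0. \label{seq2}
\end{equation}
By (iv) and (v) these bundles are semistable. The bundle $E$ has rank $n$,
degree $N_\phi$ and slope $1/\nu$. The bundle $M$ has slope $-1/(1-\nu)$. By
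(ii), the map $V\to H^0(E)$ is injective between spaces of equal dimension, so
$V=H^0(E)$.

Tensoring (\ref{seq2}) with a bundle $G$ gives the multiplication rule
\begin{equation}
V\otimes H^0(G)\to H^0(E\otimes G)\ \text{ has kernel }H^0(M\otimes G),
\text{ and is onto if }H^1(M\otimes G)=0. \label{mult}
\end{equation}
For $\nu<1/2$ the slope of $M\otimes E^{\otimes j}$ is positive for all
$j\ge1$. Therefore $V^{\otimes N}\to H^0(E^{\otimes N})$ is onto for every $N$.
Call its kernel $I_N$. A tensor lies in $I_N$ exactly when it vanishes on every
$\HH_w^{\otimes N}$. So $I_N$ is the annihilator of the span of these spaces,
and by (ii)
\begin{equation}
\dim\mathop{\rm span}_w\HH_w^{\otimes2}=\deg E^{\otimes2}=2nN_\phi,\qquad
\dim\mathop{\rm span}_w\ext^N\HH_w=\deg\ext^NE=N_\phi\binom{n-1}{N-1}.
\label{dims}
\end{equation}

\subsection{Zero modes of two electrons}

Let $\nu<1/2$. Let $\mathcal Z\subset\HH\otimes\HH$ consist of the states, with
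no symmetry imposed, whose slices are orthogonal to all $\eta_{\xi1}$. We show
that
\begin{equation}
\mathcal Z=\mathop{\rm span}_w\ \HH_w\otimes\HH_w . \label{two}
\end{equation}
The proof of Result 1 shows that $\mathcal Z$ contains the span. By
(\ref{dims}) it remains to prove $\dim\mathcal Z\le2nN_\phi$.

Let $\UU_b$ be the space of entire functions fixed by all $T^b_\omega$,
$\omega\in\Omega$. When $bN_\phi$ is a positive even integer, this number is
both the dimension of $\UU_b$ and the number of zeros on $X$ of its nonzero
elements. Slices belong to $\UU_2$, because $T^2_\omega$ acts on them as
$T^1_\omega(1)T^1_{-\omega}(2)$. For $f\in\UU_2$ we can sum over $\Omega$ first
in (\ref{Theta}), and obtain
\begin{equation}
\langle\eta_{\xi1}|f\rangle=\mathcal B(f,G_\xi),\qquad
\mathcal B(f,G)=\sum_{R\in\Lambda/\Omega}\big[T_R^{2+\kappa}(fG)\big]'(0),
\qquad G_\xi=\sum_{\omega\in\Omega}T^\kappa_\omega g_\xi .
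\end{equation}
The $G_\xi$ are the coherent states of $\UU_\kappa$. They span this space,
whose dimension is $\kappa N_\phi=2n_c-2n$.

Since $2N_\phi>2n_c$, the values and first derivatives of $f\in\UU_2$ at the
$n_c$ lattice points can be prescribed freely. If $\mathcal B(f,G)=0$ for all
$f$, then $G$ has a double zero at each of these points. This exceeds its
$2n_c-2n$ zeros, so $G=0$. The conditions $\mathcal B(f,G)=0$ thus remove
exactly $2n_c-2n$ dimensions. The span $K$ of all slices of all elements of
$\mathcal Z$ therefore satisfies
\begin{equation}
\dim K\le2N_\phi-(2n_c-2n)=4n. \label{K}
\end{equation}

As a function of $Z$, a two-electron state belongs to the $2N_\phi$-dimensional
space $\UU'$ on which $T^2_\omega=\chi(\omega)^2$. The boundary condition in
$z_1$ says that the state is fixed by
\[
A_\omega=\chi(\omega)^{-1}\,T^2_{\omega/2}\otimes T^2_{\omega/2},
\]
where the factors act on $Z$ and on $x$. It follows that $K$ is invariant under
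$T^2_{\omega/2}$. The $A_\omega$ then represent the four-element group
$\Omega/2\Omega$ on $\UU'\otimes K$, and $\mathcal Z$ lies in the invariant
subspace.

If $\omega\notin2\Omega$, choose $\omega'\in\Omega$ such that
$\omega'\wedge\omega/2\pi N_\phi$ is odd. The translation
$T^2_{\omega'/2N_\phi}$ preserves $\UU'$ and anticommutes with
$T^2_{\omega/2}$. So $A_\omega$ has zero trace. The invariant subspace thus has
dimension $\frac14\cdot2N_\phi\dim K\le2nN_\phi$, which proves (\ref{two}).

\subsection{The same statements for $H'$}

The inner product identifies $\HH$ antilinearly with $V$, and takes
$\HH_w^\perp$ to the fiber of $M$ at $w$. Sequences (\ref{seq1}) and
(\ref{seq2}) have the same form: a semistable sub-bundle of degree $-N_\phi$ in
a trivial bundle of rank $N_\phi$, with semistable quotient. We may therefore
exchange their roles. This replaces $E$, $M$, $n$, $\nu$ by $J$, $F$, $n_c$,
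$\beta$.

The two-electron conditions now say that $f\in\UU_2$ is orthogonal on the torus
to $\sigma_2\,\UU_{\kappa'}$, a space of dimension $2N_\phi-4n_c$. This gives
$\dim K\le4n_c$ in place of (\ref{K}). The rest of the proof of (\ref{two}) is
unchanged.

\section{Appendix C}

In this Appendix we prove Result 3. By (\ref{two}), an antisymmetric state
$\Psi$ is a zero mode exactly when it is annihilated by $I_2$ acting on any two
of its arguments. We show that $\Psi$ is then annihilated by $I_N$. This places
it in the span of the $\HH_w^{\otimes N}$. Antisymmetrizing and using
(\ref{dims}) gives (\ref{class}).

\subsection{Fillings below one third}

We claim that for $N\ge3$
\begin{equation}
I_N=V\otimes I_{N-1}+I_2\otimes V^{\otimes(N-2)}. \label{ind}
\end{equation}
By (\ref{mult}),
\[
I_N/(V\otimes I_{N-1})=H^0(M\otimes E^{\otimes(N-1)}),\qquad
I_2=H^0(M\otimes E).
\]
So (\ref{ind}) holds if the maps
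\begin{equation}
H^0(M\otimes E^{\otimes j})\otimes V\to H^0(M\otimes E^{\otimes(j+1)}),
\qquad j\ge1, \label{step}
\end{equation}
are onto. The obstruction is $H^1(M\otimes M\otimes E^{\otimes j})$. This
bundle is semistable with slope $j/\nu-2/(1-\nu)$, which is positive for all
$j\ge1$ when $\nu<1/3$. This proves (\ref{ind}). By induction $I_N$ is
generated by pair conditions, and so it annihilates $\Psi$.

\subsection{Filling one third}

At $\nu=1/3$ the slope vanishes for $j=1$, and we need the Bloch decomposition
and the Pauli principle.

Since $n_c=2n$ is even, there is a lattice $\Lambda'$ of index two in $\Lambda$
that contains $\Omega$. It has three flux quanta per cell. Its magnetic
translations commute and preserve every $\HH_w$. They split $\HH$ into $n$
triplets, labeled by a Bloch momentum $k$. Each triplet is the space of
sections of a line bundle $L_k$ of degree 3 on $\mathbb C/\Lambda'$, and
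different $k$ give nonisomorphic $L_k$. Sequence (\ref{seq2}) splits into
\[
0\to M_k\to V_k\otimes\OO\to E_k\to0,\qquad M_k^*=\pi'_*L_k,
\]
where $\pi':\mathbb C/\Lambda'\to C$ is the double cover. Here $M_k^*$ is
semistable of rank 2 and degree 3, and $E_k=\det M_k^*$ is a line bundle of
degree 3. Rule (\ref{mult}) holds for each $k$ separately.

Up to a fixed line bundle, $\det\pi'_*L_k$ is obtained by applying $\pi'$ to a
divisor of $L_k$. A divisor class of given degree is determined by the sum of
its points, so this operation is two-to-one. Hence
\begin{equation}
\text{no three of the $E_k$ are isomorphic.} \label{three}
\end{equation}
For $H'$ at $\beta=1/3$ the lattice $\Lambda$ itself has three flux quanta per
cell. Then $J$ is directly a sum of nonisomorphic line bundles of degree 3, and
(\ref{three}) holds as well.

The space $I_N$ is the direct sum of its intersections with the products
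$V_{k_1}\otimes\dots\otimes V_{k_N}$. Suppose first that two momenta equal the
same $k$. Since $E_k$ has rank one, $I_2$ contains the antisymmetric part of
$V_k\otimes V_k$. The symmetric part annihilates $\Psi$ by the Pauli principle.
So the whole product annihilates $\Psi$.

It remains to treat sets $S$ of $N$ distinct momenta. Let $I_S$ be the kernel
of $\bigotimes_{k\in S}V_k\to H^0(\bigotimes_{k\in S}E_k)$. Call $S$
\emph{good} if $I_S$ is generated by the $I_{\{k,l\}}$ with $k,l\in S$. Every
pair is good. We use two observations.

(a) \emph{Let $S$ be good and $k\notin S$. If $S$ contains distinct $l,j$ with
$E_l^{\otimes2}\not\cong E_k\otimes E_j$, then $S\cup\{k\}$ is good.}

As in (\ref{ind}), it is enough to start from
$I_{\{k,l\}}=H^0(M_k\otimes E_l)$, multiply successively by the other $V_i$
with $i\in S$, and check that each step is onto. We multiply by $V_j$ first.
The obstruction $H^1(M_k\otimes E_l\otimes M_j)$ is dual to the space of maps
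$M_j\otimes E_l\to M_k^*$. Both bundles are semistable of rank 2 and degree 3,
so by (iii) a nonzero map is an isomorphism. Taking determinants would then
give $E_j^{-1}\otimes E_l^{\otimes2}\cong E_k$, which is excluded. In the later
steps the obstruction is $H^1$ of a semistable bundle of slope at least $6-3$,
and it vanishes.

(b) \emph{If $S$ has at least three elements, such a pair $l,j$ exists for
every $k$.}

Otherwise, any three distinct $l,j,j'\in S$ satisfy
$E_j\cong E_l^{\otimes2}\otimes E_k^{-1}\cong E_{j'}$. Permuting the three
indices shows that the three bundles are isomorphic, against (\ref{three}).

Now take a set of $N\ge4$ momenta and an element $k$ of it. By (b), applied to
the other elements, and by (a), it contains a good triple $\{k,l,j\}$. The
remaining momenta can be added one at a time, again by (b) and (a). So the set
is good. Thus $I_N$ annihilates $\Psi$, and Result 3 is proved.

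\section{Appendix D}

Here we prove Result 5. By Result 3 we only need to find the zero modes of
$H_q$ inside
\[
\mathop{\rm span}_w\ext^N\HH_w=H^0(\ext^NE)^* .
\]
The point to exclude is that a superposition over $w$ vanishes to order $q$
without being a superposition of states (\ref{frac}).

Let $\Delta_q\subset X\times X$ be the diagonal taken with multiplicity $q$,
and let $Y$ be the space of sections of $L\boxtimes L$ over $\Delta_q$. A state
is a zero mode of $H_q$ when its restriction to $\Delta_q$ in the first two
variables is zero. Equivalently, it is annihilated by
$Y^*\otimes V^{\otimes(N-2)}$.

The elements of $Y$ divisible by $\sigma(z_1-w)\sigma(z_2-w)$ form the fiber at
$w$ of a bundle $F_q$, with
\begin{equation}
0\to F_q\to Y\otimes\OO\to J_q\to0. \label{seq3}
\end{equation}
To see this and to find the slopes, filter by the order of vanishing along the
diagonal. The normal bundle of the diagonal is trivial, so each of the $q$
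successive quotients of (\ref{seq3}) is the sequence
\[
0\to p_*L^2(-2\Gamma)\to H^0(X,L^2)\otimes\OO\to p_*(L^2|_{2\Gamma})\to0 .
\]
This is an exact sequence of bundles, because $L^2(-2\Gamma)$ has fiber degree
$2n>0$. The normal bundle of $\Gamma$ is trivial too, so the last term is an
extension of $\pi_*L^2$ by itself. It is semistable, of degree $4N_\phi$ and
slope $2\phi$. The first term is semistable by (v), with rank $2n$ and degree
$-4N_\phi$. By (i), $F_q$ is semistable of slope $-2/\nu$ and $J_q$ is
semistable of slope $2\phi$.

Restriction to $\Delta_q$ defines a map
$\ext^NF\to F_q\otimes F^{\otimes(N-2)}$ between semistable bundles of the same
slope $-N/\nu$. By (i) it has constant rank. Its kernel $\KK$ has fibers
$\KK_w$, and is either zero or semistable of that slope. In the dual sequence
all nonzero kernels and images are semistable of positive slope. By (ii),
\begin{equation}
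H^0(F_q^*\otimes E^{\otimes(N-2)})\to H^0(\ext^NE)\to H^0(\KK^*)\to0
\label{seq4}
\end{equation}
is exact.

Next, the map
$Y^*\otimes V^{\otimes(N-2)}\to H^0(F_q^*\otimes E^{\otimes(N-2)})$ is onto.
Indeed, $V^{\otimes(N-2)}$ maps onto $H^0(E^{\otimes(N-2)})$, and by the dual
of (\ref{seq3}) the remaining obstruction is
$H^1(J_q^*\otimes E^{\otimes(N-2)})$. This vanishes, since the slope is
$(N-2)/\nu-2\phi\ge6-3$.

The conditions imposed by $H_q$ therefore span exactly the kernel of the second
map in (\ref{seq4}). This kernel consists of the sections that vanish on every
$\KK_w$. The common zero modes of $H$ and $H_q$ are thus the span of the
$\KK_w$, and their number is
\[
\dim H^0(\KK^*)=\frac N\nu\,\dim\KK_w .
\]
For $n=qN$ we have $\dim\KK_w=q$, and this number is $n/\nu=N_\phi$.

\end{document}
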